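\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\Lie}{\mathcal L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\sB}{\mathsf B}

\title{Exact entropy current and causal dynamics\\ from the equilibrium partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An equilibrium partition function and positive first order transport coefficients are known to guarantee an entropy current. That current is a formal series in derivatives, and the equations it belongs to need not be causal or stable. We show that the same conditions give much more. For a normal relativistic fluid with a stable and causal equation of state, any constitutive relation of finite order that meets them is the derivative expansion of a theory with finitely many fields in which the local second law holds exactly. The theory is symmetric hyperbolic and causal near equilibrium, and its homogeneous states are linearly stable. All nonlinear terms, and all couplings to curvature and gauge fields, are reproduced to the given order.
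\end{abstract}

\section{Introduction}

A fluid is described by a temperature, a velocity and a set of chemical potentials. They evolve by the conservation laws for the stress tensor and the charge currents, which are given by constitutive relations in a derivative expansion. Symmetry allows a rapidly growing number of transport coefficients in this expansion. One would like to know which values of them can occur in a consistent theory.

Two tests are in common use. The `entropy condition' asks for a current whose divergence is non-negative on every flow. The `equilibrium condition' asks that the currents in a stationary background follow from a local partition function \cite{Banerjee,Jensen}. Bhattacharyya argued that the second test, together with positivity of the first order dissipative coefficients, implies the first at every order \cite{B1,B2}. Haehl, Loganayagam and Rangamani then classified the solutions of the entropy condition off shell \cite{HLR}. Glorioso and Liu derived the condition from the symmetries of the Schwinger--Keldysh action \cite{GL}.

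These are results about the derivative expansion. In \cite{B1,GL} the divergence is written as a square plus a remainder of higher order, and absorbing the remainder creates a new one. One can instead arrange the dissipative terms in an exact square \cite{HLR}, but this says nothing about the initial value problem. Already at first order, the usual equations with an exact second law are acausal and unstable \cite{HL}. It is therefore conceivable that an exact second law, imposed together with causality and stability, constrains the higher order coefficients further.

Causal and stable theories have so far been matched to restricted data. Israel--Stewart and divergence-type theories \cite{IS,LMR,GeL} reproduce first order transport with an exact entropy law. Some second order coefficients of a conformal fluid can be matched as well \cite{PC}, and \cite{JK} gives a Schwinger--Keldysh formulation of Israel--Stewart type. The first order theories of \cite{Kovtun,BDN} obey the second law only within the expansion. At the linear level, \cite{GAH} builds symmetric hyperbolic systems for a large class of dispersion relations at small momentum, and \cite{Brants} embeds a given hydrodynamic dispersion relation in a causal correlator. In this note we treat the full nonlinear constitutive relation at any order.

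\medskip\noindent
{\it Suppose that a constitutive relation of order $n$ satisfies the equilibrium condition, that its ideal part is stable with subluminal sound, and that its viscosities and conductivity are positive. Then it agrees through order $n$ with the derivative expansion of a causal, well-posed and linearly stable theory, whose entropy current has exactly non-negative divergence.}
\medskip

The construction trades derivatives for fields, and it uses several known ideas. The off-shell entropy balance and the Noether current of a fluid Lagrangian are taken from \cite{HLR}. Generating symmetric hyperbolic equations from a potential goes back, in this setting, to \cite{LMR,GeL}. Chains of auxiliary variables \cite{KB} and augmented Lagrangians \cite{DFG} are used in numerical analysis to approximate higher order equations, in a limit where the characteristic speeds become large. That limit is closed to us. We instead obtain exact agreement through order $n$ at finite values of all parameters, partly by adding multiplier terms in the spirit of \cite{Hestenes}.

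Section \ref{sec:sketch} sketches the method and section \ref{sec:setup} states the theorem. Section \ref{sec:Q} reproduces the partition function. Section \ref{sec:eq} gives the equations and their entropy current, and proves causality. Section \ref{sec:match} matches the remaining transport coefficients, and section \ref{sec:stab} proves stability. Sections \ref{sec:amb} and \ref{sec:toy} discuss the ambiguities and a simple example, and section \ref{sec:concl} concludes. Two appendices contain the technical derivations.

We consider a parity preserving fluid in four dimensions, with any number of non-anomalous abelian charges. The metric and gauge fields are external. Onsager relations are not assumed.

\section{Sketch of the method}\label{sec:sketch}

A constitutive relation has terms that survive in equilibrium and terms that do not. The two kinds need different treatment, because a field that produces entropy must vanish in equilibrium.

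For the first kind we introduce massive wave fields $q_0,\dots,q_n$. In equilibrium $q_k$ equals the $k$th spatial derivative of the fluid variables, so the partition function becomes a potential for the $q_k$. This potential can have any sign. The main point is that the total energy can still be made positive, with the $q_k$ propagating on the light cone.

For the second kind we introduce relaxing fields $w_0,\dots,w_{n-1}$. The field $w_k$ follows the $k$th derivative of the thermodynamic forces. All transport coefficients are placed in an algebraic relaxation matrix, where they cannot affect the characteristics. If $w_k$ relaxes slowly, a very small entry of this matrix produces a large transport coefficient. The matrix can therefore stay positive whatever coefficients are prescribed.

The parameters are chosen in the following order, and no choice disturbs an earlier one.
\begin{enumerate}
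\item A small coupling $\kappa_0$ of $q_0$ to the fluid keeps sound subluminal.
\item Large stiffnesses $\kappa_1,\kappa_2$ make the energy of the $q_k$ positive.
\item Large constants $b,\tau$ make the relaxing fields causal.
\item A large constant $\gamma$ makes the friction on the $q_k$ weak.
\item Small relaxation rates $m_1,\dots,m_{n-1}$ allow us to match the linear terms.
\item A matrix $\sN$, which vanishes in homogeneous states, matches the nonlinear terms.
\end{enumerate}

\section{The set up}\label{sec:setup}

\subsection{Notation}

The signature is $(-,+,+,+)$, a reference temperature is set to one, and the charge index is suppressed. The background is $(g,A)$, with $F=dA$. The fluid variables are $\phi=(\beta^\mu,\nu)=(u^\mu/T,\mu/T)$. The currents $\Pi=(T^{\mu\lambda},J^\mu)$ obey
\begin{equation}\label{cons}
\nabla_\mu T^{\mu\lambda}=F^{\lambda\mu}J_\mu,\qquad \nabla_\mu J^\mu=0 .
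\end{equation}
The thermodynamic forces are
\begin{equation}
X=(X_{\mu\lambda},X_\mu)=\big(\nabla_{(\mu}\beta_{\lambda)},\ \partial_\mu\nu+\beta^\lambda F_{\lambda\mu}\big).
\end{equation}
A configuration with $X=0$ is an \emph{equilibrium}. In it, every covariant function of $\phi$ and the background is annihilated by the Lie derivative $\Lie_\beta$. Equations \eqref{cons} imply
\begin{equation}\label{work}
\nabla_\mu(\beta_\lambda T^{\mu\lambda}+\nu J^\mu)=T^{\mu\lambda}X_{\mu\lambda}+J^\mu X_\mu\equiv\Pi\cdot X .
\end{equation}
We write $D_\mu=(\delta_\mu^\lambda+u_\mu u^\lambda)\nabla_\lambda$. Norms and transposes use the positive metric $h=g+2uu$. For a tensor $Q$, the constant matrices $\Sigma$ are defined by
\begin{equation}
\Lie_\xi Q=\xi\cdot\nabla Q+\nabla_\mu\xi^\lambda\,\Sigma^\mu{}_\lambda Q .
\end{equation}

A \emph{local expression} is a covariant polynomial in $\nabla^k\phi$ ($k\ge1$), $\nabla^kF$ and $\nabla^k\mathrm{Riem}$. These have orders $k$, $k+1$ and $k+2$. The coefficients are built from $g$, $u$ and smooth functions of $(T,\nu)$. We fix $n\ge2$ and let $\cR$ be the list of background tensors of order at most $n$. Three classes of expressions will be used:
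\begin{itemize}
\item $\cP$: sums of products of at least two factors of positive order;
\item $\cI$: sums of terms that contain a factor $\nabla^kX$, $k\ge0$;
\item $\cI'$: sums of terms that contain $\nabla^kX$ and a further factor of positive order.
\end{itemize}
Each class is preserved by differentiation and by multiplication with local expressions. For a formal series, membership is meant order by order. We write $f\simeq f'$ if $f$ and $f'$ agree through order $n$ in every equilibrium.

A scalar $L$ generates currents $\Pi[L]$ through
\begin{equation}
\delta\!\int\!\sqrt{-g}\,L=\int\!\sqrt{-g}\,\big(\tfrac12T^{\mu\lambda}\delta g_{\mu\lambda}+J^\mu\delta A_\mu\big),
\end{equation}
where $\beta^\mu$ and $\nu-\beta\cdot A$ are held fixed.

\begin{lemma}\label{lem:jets}
\emph{(i)} A local expression of order $j$ can be written as a polynomial of order $j$ in $D^k\phi$, $\nabla^kX$ and background tensors.
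\emph{(ii)} If it vanishes in every equilibrium, it belongs to $\cI$.
\emph{(iii)} If a scalar $L$ vanishes in every equilibrium, so does $\Pi[L]$.
\end{lemma}

These facts underlie \cite{B1,HLR}. We prove them in appendix \ref{app:jets}.

\subsection{The conditions and the result}

Let $\Pi_*$ be a constitutive relation of order $n$. Let $\mathcal O$ be an open set of values of $(T,\nu)$, with compact closure in $T>0$. We assume that $\Pi_*$ is smooth and satisfies the following conditions on that closure.

\begin{itemize}
\item[(C1)] \emph{Equilibrium.} There is a local scalar $L_*=p(T,\nu)+L_2+\dots+L_n$, with $L_j$ of order $j$, such that $\Pi_*\simeq\Pi[L_*]$.
\item[(C2)] \emph{Equation of state.} For every nonzero future directed causal vector $\xi$, the Hessian of $-\xi_\mu\beta^\mu p$ with respect to $\phi$ is positive definite.
\item[(C3)] \emph{Dissipation.} The shear viscosity $\eta$, the bulk viscosity $\zeta$ and the symmetric part of the conductivity matrix $\Delta$ are positive definite.
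\end{itemize}

Condition (C1) is the covariant form \cite{Jensen} of the equilibrium condition, in the frame used in \cite{B1}. No term $L_1$ is needed, since all first order scalars vanish in equilibrium. In the rest frame, for $\xi=(1,\vec\xi\,)$, the Hessian in (C2) is
\[
\frac{\delta\varepsilon\,\delta T}{T^2}+\delta\rho\,\delta\nu+\frac{(\varepsilon+p)\,\delta\vec u^{\,2}-2\,\delta p\ \vec\xi\cdot\delta\vec u}{T},
\]
where $\varepsilon$ and $\rho$ are the energy and charge densities. So (C2) says that the susceptibility matrix and $\varepsilon+p$ are positive, and that the speed of sound is less than one.

A \emph{homogeneous state} has a flat metric, $F=0$ and constant $\phi$, with all auxiliary fields at their equilibrium values. All fields are understood to keep their thermodynamic values in $\mathcal O$.

\begin{theorem}
Assume \emph{(C1)--(C3)}. After a first order change of frame that vanishes in equilibrium, there are finitely many auxiliary tensor fields $(Q,z)$, covariant equations for them, and currents $T^{\mu\lambda},J^\mu,S^\mu$ of finite order in derivatives, with the following properties.
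\begin{enumerate}
\item[(a)] On any background, every smooth solution of the auxiliary equations and \eqref{cons} satisfies $\nabla_\mu S^\mu\ge c|z|^2$, with a constant $c>0$.
\item[(b)] Solving the auxiliary equations in a derivative expansion gives $\Pi=\Pi_*+O(\partial^{n+1})$ and $S^\mu=su^\mu+O(\partial)$, where $s$ is the entropy density.
\item[(c)] When $(\phi,Q,z,\cR)$ is near its value in a homogeneous state, the full system is symmetric hyperbolic with no speed exceeding that of light. Its initial value problem is then locally well posed and causal.
\item[(d)] Linear perturbations of a homogeneous state have a positive definite energy that never increases. Every mode with real wave vector decays, except for the constant shifts to other homogeneous states.
\end{enumerate}
\end{theorem}

Part (a) has no remainder term and needs no smallness of gradients. Part (b) holds without use of the conservation laws.

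\subsection{The choice of frame}\label{sec:frame}

Let $\Pi_0=\Pi[p]$ be the ideal currents. By (C1) and lemma \ref{lem:jets},
\[
\Pi_*=\Pi_0-\sK X+O(\partial^2)
\]
for some matrix $\sK(\phi)$. Put $\sB=\partial\Pi_0/\partial\phi$. The ideal equations of motion are $\sB^TX=0$. They determine $u\cdot\nabla T$, $u\cdot\nabla\nu$ and the acceleration. What remains of $X$ is the shear $\sigma$, the expansion $\Theta$ and $v_\mu=F_{\mu\lambda}\beta^\lambda-D_\mu\nu$.

A change of frame adds $\sB\,\delta\phi$ to the first order currents. It does not change $X\cdot\sK X$ on the kernel of $\sB^T$. There we may use the Landau frame:
\[
X\cdot\sK X=\frac{2\eta\,\sigma^2+\zeta\,\Theta^2}{T}+T\,v\cdot\Delta v .
\]
By (C3) this is positive for $X\ne0$.

Now substitute $\phi\to\phi-c_0\sB^TX$ in $\Pi_*$ and truncate at order $n$. This preserves (C1) and replaces $\sK$ by $\sK+c_0\sB\sB^T$. For large $c_0$ the new form is positive on all $X$. Otherwise, by compactness, a sequence of unit vectors would converge to an element of the kernel with $X\cdot\sK X\le0$. From now on we assume that the symmetric part of $\sK$ is positive definite.

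\section{Auxiliary fields for the partition function}\label{sec:Q}

\subsection{The Lagrangian}

Let $q_0=(\bar\beta^\mu,\bar\nu)$ be a second copy of the fluid variables. For $1\le k\le n$, let $q_k$ be a field of the same type with $k$ extra lower indices, and put $Q=(q_0,\dots,q_n)$. Bars denote quantities built from $q_0$. The norms in the Lagrangian use $\bar h$. Define
\[
e_0=q_0-\phi,\qquad e_k=q_k-\bar Dq_{k-1}\quad(1\le k\le n+1),\qquad q_{n+1}\equiv0 .
\]
The quantities $e_0,\dots,e_n$ vanish on $Q_\phi=(\phi,D\phi,\dots,D^n\phi)$. We take
\begin{align}
L&=p(\phi)+L_{\rm kin}+U-\sum_{k=0}^n\Lambda_k\cdot e_k-\frac{\kappa_0}2|e_0|^2-\frac{\kappa_1}2|e_1|^2-\frac{\kappa_2}2\sum_{k=2}^{n+1}|e_k|^2,\label{Lag}\\
L_{\rm kin}&=\frac{\kappa_1}2\Big(|\bar u\cdot\nabla q_0|^2-g^{\mu\lambda}\partial_\mu\bar T^{-1}\partial_\lambda\bar T^{-1}\Big)+\frac{\kappa_2}2\sum_{k=1}^n|\bar u\cdot\nabla q_k|^2 .
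\end{align}
The $\kappa$'s are positive constants. The functions $U$ and $\Lambda_k$ will be polynomials in $(q_1,\dots,q_n,\cR)$ without constant term, whose coefficients depend on $q_0$.

To define them we use the following operation. Truncate a local expression at order $n$, write it as in lemma \ref{lem:jets}(i), and drop the terms containing $X$. Then replace $\phi$ by $q_0$ and $D^k\phi$ by $q_k$. We call the result a \emph{transcription}. On $Q_\phi$ it is $\simeq$ the original expression. Products are transcribed factor by factor, so elements of $\cP$ give polynomials of degree at least two.

\paragraph{The potential.} After integrations by parts, $L_*-p$ is the sum of an element of $\cP$ and terms linear in $\cR$. Let $U_*$ be its transcription. In equilibrium
\[
u\cdot\nabla\beta_\mu=\partial_\mu T^{-1},\qquad u\cdot\nabla T=u\cdot\nabla\nu=0 ,
\]
so the $\kappa_1$ term of $L_{\rm kin}$ vanishes on $Q_\phi$. Also $\Lie_\beta D^k\phi=0$, so that in equilibrium
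\begin{equation}\label{timeq}
u\cdot\nabla D^k\phi=-T\,\nabla_\mu\beta^\lambda\,\Sigma^\mu{}_\lambda D^k\phi\in\cP\qquad(k\ge1).
\end{equation}
Using \eqref{timeq}, we transcribe the $\kappa_2$ term of $L_{\rm kin}$ into a polynomial $U_{\rm kin}$ of degree at least four. We set $U=U_*-U_{\rm kin}$.

\paragraph{The multipliers.} Let $E=(E_0,\dots,E_n)$ be the Euler--Lagrange derivative of $L$ with respect to $Q$. On $Q_\phi$ the squares $|e_k|^2$ and the variations of the $\Lambda_k$ do not contribute. The one exception is $|e_{n+1}|^2$, whose contribution has order greater than $n$. Through order $n$ we are left with
\begin{equation}\label{Ek}
E_k=\frac{\delta}{\delta q_k}\!\int(L_{\rm kin}+U)-\Lambda_k+\big(\text{a linear differential expression in }\Lambda_{k+1},\dots,\Lambda_n\big).
\end{equation}
We define $\Lambda_n,\Lambda_{n-1},\dots,\Lambda_0$ in turn, each as the transcription of the other two terms on the right. No constant term arises, because at $\cR=0$ the potential $U$ is at least quadratic in $q_1,\dots,q_n$. By construction,
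\begin{equation}\label{crit}
L(Q_\phi)\simeq L_*,\qquad E(Q_\phi)\simeq0 .
\end{equation}

\paragraph{The form of the equations.} The time derivatives in $L_{\rm kin}$ have the same coefficients as the space derivatives in the $|e_k|^2$. Hence the terms quadratic in $\nabla Q$ add up to $-\frac12g^{\mu\lambda}G(\nabla_\mu Q,\nabla_\lambda Q)$, with $G(q_0)$ positive definite. The fluid variables enter $L$ without derivatives, and only through
\[
\tilde p=p(\phi)-\Lambda_0\cdot e_0-\tfrac12\kappa_0|e_0|^2 .
\]
It follows that
\begin{equation}\label{wave}
E=G\,\Box Q+f(\phi,Q,\nabla Q,\cR,\nabla\cR).
\end{equation}

\subsection{Positivity of the energy}

In a homogeneous state $Q=Q^{(0)}\equiv(\phi,0,\dots,0)$. Hold $\phi$ fixed and expand $L$ to second order in $\delta Q$, in the rest frame. The result is
\begin{equation}\label{L2}
\tfrac12G(\partial_t\delta Q,\partial_t\delta Q)-\cW ,
\end{equation}
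where $\cW$ contains no time derivatives.

\begin{lemma}\label{lem:W}
For every $\kappa_0>0$ one can choose $\kappa_1$ and $\kappa_2$ so that, on plane waves of any real wave vector $\mathbf k$,
\[
\cW\ge c\,(1+|\mathbf k|^2)\,|\delta Q|^2 ,
\]
with $c>0$ independent of $\mathbf k$ and of the state.
\end{lemma}

The proof is in appendix \ref{app:W}. It uses the fact that the large constants hardly enter the quadratic parts of $U$ and $\Lambda_k\cdot e_k$.

\subsection{Eliminating $Q$}

At $\mathbf k=0$, lemma \ref{lem:W} says that the derivative-free part of $E$ has an invertible Jacobian at $Q^{(0)}$. So $E=0$ has a unique solution $Q_E=Q^{(0)}+O(\partial)$ as a formal series of local expressions. By \eqref{crit}, $Q_\phi$ solves the same recursion through order $n$ in equilibrium. Therefore
\begin{equation}\label{QE}
Q_E\simeq Q_\phi,\qquad L(Q_E)\simeq L_* .
\end{equation}

Let $\Pi_L$ be the currents obtained by varying \eqref{Lag} at fixed $Q$. Since $E(Q_E)=0$, the chain rule gives $\Pi_L(Q_E)=\Pi[L(Q_E)]$. Every term of $L(Q_E)-p$ has order at least two. With lemma \ref{lem:jets}(iii) and (C1) we conclude that
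\begin{equation}\label{PiL}
\Pi_L(Q_E)\simeq\Pi_*,\qquad \Pi_L(Q_E)=\Pi_0+O(\partial^2).
\end{equation}

\section{The equations and their entropy current}\label{sec:eq}

\subsection{The equations}

The remaining fields are $z=(y,w_0,\dots,w_{n-1})$. Here $y$ is dual to $Q$, and $w_0=(w^{\mu\lambda},w^\mu)$ is of the same type as $\Pi$. The field $w_k$ is of that type with $k$ extra upper indices. Define
\begin{equation}\label{chi}
\chi=\frac{\tau}{2b}\,T^b|z|^2+\sum_{k=1}^{n-1}\beta_\mu\,w_k^{\mu}\cdot w_{k-1},\qquad
\frac{\partial\chi}{\partial\beta_\mu}=\frac12\,z\cdot\sC^\mu z .
\end{equation}
In the sum, the first index of $w_k$ is displayed and the others are contracted with $w_{k-1}$ using $g$. The matrices $\sC^\mu(\beta)$ are symmetric. The currents of the theory are
\begin{equation}\label{currents}
T^{\mu\lambda}=T_L^{\mu\lambda}+w^{\mu\lambda}+\frac{\partial^2\chi}{\partial\beta_\mu\partial\beta_\lambda},\qquad J^\mu=J_L^\mu+w^\mu .
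\end{equation}
The equations of motion are \eqref{cons} together with
\begin{equation}\label{aux}
E=-y,\qquad \nabla_\mu(\sC^\mu z)+\mathbb X=-\sM z,\qquad \mathbb X=(\Lie_\beta Q,\,X,\,0,\dots,0).
\end{equation}
Using $h$ to identify each space with its dual, we take the relaxation matrix to be
\begin{equation}\label{M}
(\sM z)_y=\gamma y,\qquad (\sM z)_{w_0}=\sum_{k=0}^{n-1}a_kw_k+\sN w,\qquad (\sM z)_{w_k}=m_kw_k\quad(k\ge1).
\end{equation}
Here $w=(w_0,\dots,w_{n-1})$, and $\gamma$ and the $m_k$ are positive constants. The matrices $a_k$ depend on $\phi$. The matrix $\sN$ depends on $(\phi,q_1,\dots,q_n,w,\cR)$ and vanishes in homogeneous states. We shall choose all of these in section \ref{sec:match}, in such a way that
\begin{equation}\label{Mpos}
z\cdot\sM z\ge c|z|^2\quad\text{for all values of the fields.}
\end{equation}

\subsection{The divergence of the entropy current}

Covariance of $L$ gives a local current $N_L^\mu=\beta^\mu L+O(\partial)$ and three identities, derived in appendix \ref{app:noether}:
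\begin{align}
\nabla_\mu N_L^\mu&=\Pi_L\cdot X+E\cdot\Lie_\beta Q,\label{N1}\\
\nabla_\mu J_L^\mu&=\nabla_\mu\Big(\beta^\mu\frac{\partial\tilde p}{\partial\nu}\Big),\label{N2}\\
\nabla_\mu T_L{}^\mu{}_\lambda-F_{\lambda\mu}J_L^\mu&=\nabla_\mu\Big(\beta^\mu\frac{\partial\tilde p}{\partial\beta^\lambda}-E\cdot\Sigma^\mu{}_\lambda Q\Big)+\frac{\partial\tilde p}{\partial\phi}\cdot\nabla_\lambda\phi\notag\\
&\qquad+E\cdot\nabla_\lambda Q-\frac{\partial\tilde p}{\partial\nu}F_{\lambda\mu}\beta^\mu .\label{N3}
\end{align}
The entropy current is
\begin{equation}\label{S}
S^\mu=N_L^\mu-\tfrac12\,z\cdot\sC^\mu z-\beta_\lambda T^{\mu\lambda}-\nu J^\mu .
\end{equation}
At zeroth order it is $su^\mu$. From \eqref{chi},
\[
\nabla_\mu\big(\tfrac12z\cdot\sC^\mu z\big)=z\cdot\nabla_\mu(\sC^\mu z)-\frac{\partial^2\chi}{\partial\beta_\mu\partial\beta_\lambda}X_{\mu\lambda}.
\]
We combine this with \eqref{work}, \eqref{currents} and \eqref{N1}, and then use \eqref{aux}:
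\begin{equation}\label{divS}
\nabla_\mu S^\mu=E\cdot\Lie_\beta Q-w_0\cdot X-z\cdot\nabla_\mu(\sC^\mu z)=z\cdot\sM z .
\end{equation}
Given \eqref{Mpos}, this proves part (a). If no entropy is produced in an open region, then $z=0$ there, and \eqref{aux} forces $X=0$.

\subsection{Hyperbolicity and causality}

The currents $\Pi_L$ may contain many derivatives, because $L$ couples to curvature. Their divergences do not, as one sees by putting $E=-y$ in \eqref{N3}. Let $Z=(\phi,z)$ and
\begin{equation}
\cN^\mu=\beta^\mu\tilde p+\beta^\lambda\,y\cdot\Sigma^\mu{}_\lambda Q+w^{\mu\lambda}\beta_\lambda+\nu w^\mu+\tfrac12z\cdot\sC^\mu z .
\end{equation}
Up to terms without derivatives of $Z$, we have $(\partial\tilde p/\partial\phi)\cdot\nabla_\lambda\phi=\nabla_\lambda\tilde p$. Up to such terms, \eqref{currents}, \eqref{N2} and \eqref{N3} then show that the two conservation laws are the divergences of $\partial\cN^\mu/\partial\beta^\lambda$ and $\partial\cN^\mu/\partial\nu$. In the same sense, the left side of the $z$ equation is the divergence of $\partial\cN^\mu/\partial z$. The full system is therefore equivalent to
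\begin{equation}\label{system}
H^\mu\nabla_\mu Z=f_1,\qquad \Box Q=f_2,\qquad H^\mu=\frac{\partial^2\cN^\mu}{\partial Z\,\partial Z},
\end{equation}
where $f_1,f_2$ are smooth functions of $(Z,Q,\nabla Q,\cR,\nabla\cR)$. The matrices $H^\mu$ are symmetric and depend only on $(Z,Q,\cR)$.

We now show that $-\xi_\mu H^\mu$ is positive definite for every future directed causal $\xi$. Normalize $-\xi\cdot u=1$, so that $\xi$ ranges over a compact set. In a homogeneous state the blocks are as follows.
\begin{itemize}
\item The $\phi\phi$ block is the Hessian in (C2) minus $\kappa_0h/T$. We fix $\kappa_0$ so small that it is positive, and then fix $\kappa_1,\kappa_2$ by lemma \ref{lem:W}.
\item The $\phi z$ block is bounded and does not depend on $b$ or $\tau$.
\item Since $\partial T/\partial\beta_\mu=T^2u^\mu$, the $zz$ block is
\[
-\xi_\mu\sC^\mu=\tau T^{b+1}\big(h+O(1/b)\big)+O(1).
\]
The $O(1/b)$ term comes from differentiating $h$. The $O(1)$ term comes from the sum in \eqref{chi} and does not depend on $b$ or $\tau$.
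\end{itemize}
Taking $b$ large and then $\tau$ large makes the whole matrix positive definite. By continuity and compactness it stays so in a neighbourhood of the homogeneous states.

The wave equation for $Q$ has the usual symmetric hyperbolic form in the variables $(Q,\nabla Q)$, and its characteristics are null. The principal parts of the two equations in \eqref{system} do not mix. So the whole system is symmetric hyperbolic with respect to every spacelike slice. Take data with $Z,Q,\nabla Q$ of Sobolev class $H^r$, $r>5/2$, and with values in a compact part of that neighbourhood. Kato's theorem \cite{Kato} gives a unique local solution that depends continuously on the data. The standard energy estimate on a truncated light cone shows that the solution at a point depends only on the data in its causal past. This proves part (c), for any choice of $\sM$.

\section{Construction of the higher order transport}\label{sec:match}

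The derivative-free part of \eqref{aux} vanishes at $(Q^{(0)},0)$. Its Jacobian with respect to $(Q,z)$ is block triangular. The diagonal blocks are the Jacobian of $E$ and the matrix $\sM$, so it is invertible when $a_0$ is. Thus \eqref{aux} has a unique formal solution in terms of $\phi$ and the background. In equilibrium $\Lie_\beta Q_E=0$ and $X=0$, so this solution is $Q=Q_E$, $z=0$. In particular $z\in\cI$.

\subsection{What remains to be matched}

The equations for $(Q,y)$ do not involve $w$. Let $\Pi_Q$ be the formal series for the currents \eqref{currents} with $w$ set to zero, and put $R=\Pi_Q-\Pi_*$. Then
\begin{equation}\label{rem}
\Pi-\Pi_*=R+w_0+(\text{terms quadratic in }w).
\end{equation}
By \eqref{PiL} we have $R\simeq0$. Lemma \ref{lem:jets}(ii) then gives, through order $n$,
\begin{equation}
R=\sum_{k=0}^{n-1}r_k(\phi)\,\nabla^kX\pmod{\cI'} .
\end{equation}

At first order $y=-\gamma^{-1}\Lie_\beta Q^{(0)}$. The first order parts of $Q-Q_E$, and hence of $\Pi_Q-\Pi_L(Q_E)$, are therefore $\gamma^{-1}$ times fixed expressions. By \eqref{PiL}, $r_0=\sK+O(1/\gamma)$. We fix $\gamma$ so large that the symmetric part of $r_0$ is positive definite. All the $r_k$ are now determined.

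\subsection{The linear terms}

In this subsection we work modulo $\cI'$. The term $\sN w$, the quadratic terms in \eqref{rem}, and derivatives of coefficients multiplying $w$ can all be dropped. We want $w_0=-R$. Inverting this relation as a formal series, we want
\begin{equation}\label{want}
-X=\sum_{l=0}^{n-1}d_l^*\,\nabla^lw_0+O(\partial^{n+1}),\qquad d_0^*=r_0^{-1},
\end{equation}
where the $d_l^*(\phi)$ are fixed by the $r_k$.

For $k\ge1$, the equation for $w_k$ expresses $m_kw_k$ through first derivatives of $w_{k-1}$, $w_k$ and $w_{k+1}$, with $w_n\equiv0$. The term with $w_{k-1}$ is the full gradient $\nabla w_{k-1}$, up to an isometry of $h$. Iterating these equations gives
\begin{equation}\label{chain}
w_k=\sum_{l\ge k}c_{kl}\nabla^lw_0,\qquad c_{kk}=\frac{I_k}{m_1\cdots m_k},
\end{equation}
with $I_k$ an isometry. The coefficient $c_{kl}$ is a sum over walks of $l$ steps from level $0$ to level $k$, where each step changes the level by at most one. Such a walk never rises above level $(k+l)/2$. Hence $c_{kl}$ involves only those $m_i$ with $i\le(k+l)/2$.

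Substitute \eqref{chain} into the equation for $w_0$. It becomes $-X=\sum_ld_l\nabla^lw_0$, with
\begin{equation}
d_0=a_0,\qquad d_l=a_lc_{ll}+d_l'\quad(1\le l\le n-1).
\end{equation}
The term $d_l'$ collects the products $a_kc_{kl}$ with $k<l$, the divergence of $w_1$, and the first derivative of $w_0$. By the bound on the walks, it depends only on the $a_k$ and $m_k$ with $k<l$. We can therefore satisfy \eqref{want} recursively by setting
\begin{equation}
a_0=r_0^{-1},\qquad a_l=m_1\cdots m_l\,(d_l^*-d_l')\,I_l^{-1}.
\end{equation}

This gives $\|a_l\|\le C_l\,m_l$, where $C_l$ is known before $m_l$ is chosen. Let $\alpha>0$ be a lower bound for the symmetric part of $a_0$. At step $l$ we choose $m_l$ so small that $C_l^2m_l\le\alpha/n$. Then
\[
|w_0\cdot a_lw_l|\le\tfrac12m_l|w_l|^2+\frac{\alpha}{2n}|w_0|^2 ,
\]
and for $\sN=0$ we obtain
\begin{equation}\label{pos0}
z\cdot\sM z\ge\gamma|y|^2+\frac\alpha2|w_0|^2+\frac12\sum_{l=1}^{n-1}m_l|w_l|^2 .
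\end{equation}
With these choices $\Pi-\Pi_*\in\cI'$ through order $n$, whatever $\sN$ is.

\subsection{The nonlinear terms}

For the moment let $\sN$ be any polynomial in $(q_1,\dots,q_n,w,\cR)$ without constant term, with coefficients depending on $\phi$. Let $\Phi$ be another such polynomial. We say that $\Phi$ \emph{attains} a local expression $f$ of order $j$ if $\Phi=f+O(\partial^{j+1})$ on the formal solution.

\begin{lemma}\label{lem:attain}
Every local expression $f$ of order $j$, $1\le j\le n$, is attained by some $\Phi$. If $f\in\cI$, each monomial of $\Phi$ can be taken to contain a factor $w$. If $f\in\cI'$, each can be taken to contain $w$ and one more factor.
\end{lemma}

\begin{proof}
We use induction on $j$. A product is attained by the product of polynomials attaining its factors. This settles the elements of $\cP$ and $\cI'$ of order $j$.

By \eqref{chain} and $w_0=-r_0X+O(\partial^2)$, the field $w_{j-1}$ starts at order $j$. Its leading term is an invertible matrix times $\nabla^{j-1}X$, plus an element of $\cI'$. Subtracting a polynomial that attains the latter, we attain $\nabla^{j-1}X$. So all elements of $\cI$ of order $j$ are attained in the required way.

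By \eqref{QE} and lemma \ref{lem:jets}(ii), $q_j-D^j\phi$ lies in $\cI$ through order $j$. It may contain terms of any order from $1$ to $j$. Remove them one order at a time by subtracting polynomials that attain them. These polynomials contain $w$, so the remainder stays in $\cI$. At the end we have attained $D^j\phi$. Background tensors are available directly, and lemma \ref{lem:jets}(i) completes the step.
\end{proof}

Start with $\sN=0$. Suppose that $\Pi-\Pi_*=f+O(\partial^{j+1})$, where $f\in\cI'$ has order $j\le n$. Choose $\Phi$ attaining $a_0f$ as in the lemma. It has the form $\delta\sN\,w$, where $\delta\sN$ has no constant term. Replace $\sN$ by $\sN+\delta\sN$.

The old formal solution now fails the $w_0$ equation by $a_0f+O(\partial^{j+1})$, and it still solves all the others. So the new solution differs from it by $-f$ in $w_0$, up to terms of order $j+1$. By \eqref{rem}, the new $\Pi-\Pi_*$ is $O(\partial^{j+1})$. After at most $n-1$ steps we have $\Pi=\Pi_*+O(\partial^{n+1})$.

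Finally, multiply $\sN$ by a smooth function of $\sum_{k\ge1}|q_k|^2+|w|^2+|\cR|^2$ that equals one near zero and has small support. The formal solution is unchanged. Since $\sN$ vanishes at zero, the support can be chosen so that $|w_0\cdot\sN w|$ is everywhere at most half the right side of \eqref{pos0}. This gives \eqref{Mpos} and completes the proof of parts (a) and (b).

\section{Stability}\label{sec:stab}

Linearize the equations about a homogeneous state, in its rest frame. There $\partial\tilde p/\partial Q=0$ and $\sN=0$. Let $V=\partial^2\tilde p/\partial Q\,\partial\phi$, and let $E^{(1)}[\delta Q]$ be the Euler--Lagrange derivative of \eqref{L2}. From \eqref{aux}, \eqref{N2} and \eqref{N3},
\begin{align}
H^\mu\partial_\mu\delta Z+\frac1T\big(V^T\partial_t\delta Q,\ \partial_t\delta Q,\ 0\big)&=-(0,\sM z),\label{lin1}\\
E^{(1)}[\delta Q]+V\delta\phi&=-y .\label{lin2}
\end{align}
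The three entries on the left of \eqref{lin1} belong to the $\phi$, $y$ and $w$ equations.

Contract \eqref{lin1} with $\delta Z$. The second term gives $T^{-1}(V\delta\phi+y)\cdot\partial_t\delta Q$, which equals $-T^{-1}E^{(1)}\cdot\partial_t\delta Q$ by \eqref{lin2}. Integrating over space, we find
\begin{equation}\label{energy}
\frac{d}{dt}\int\Big[\frac12\,\delta Z\cdot H^0\delta Z+\frac1T\Big(\frac12G(\partial_t\delta Q,\partial_t\delta Q)+\cW\Big)\Big]=-\int z\cdot\sM z .
\end{equation}
We showed that $H^0$ and $G$ are positive definite. With lemma \ref{lem:W}, the energy on the left is equivalent to the squared $L^2$ norm of $(\delta Z,\delta Q,\partial\delta Q)$.

The same identity holds for each mode $e^{-i\omega t+i\mathbf k\cdot\mathbf x}$ with real $\mathbf k$, so $\operatorname{Im}\omega\le0$. If $\omega$ is real, then $z=0$, and \eqref{aux} gives $\delta X=0$ and $\delta(\Lie_\beta Q)=0$. Suppose that $k_\mu=(-\omega,\mathbf k)$ is nonzero. The first condition reads $k_{(\mu}\delta\beta_{\lambda)}=0$ and $k_\mu\delta\nu=0$, so $\delta\phi=0$. The second then says that $\delta Q$ is static. Equation \eqref{lin2} and lemma \ref{lem:W} give $\delta Q=0$.

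So the only undamped modes have $k_\mu=0$. For them $\delta\phi$ is constant and \eqref{lin2} determines $\delta Q$; they are the shifts to other homogeneous states. This proves part (d) and the theorem. Because the theory is causal, stability in the rest frame implies stability in every Lorentz frame \cite{Gavassino}.

\section{Ambiguities}\label{sec:amb}

The theory we have built is far from unique. Its constants only have to satisfy inequalities. Different choices change the non-hydrodynamic modes and the transport coefficients beyond order $n$. As usual, the divergence of an antisymmetric tensor can be added to $S^\mu$.

This freedom explains why the theorem is consistent with the known causality bounds on transport. The bounds of \cite{Hydrohedron} are stated in units of the radius of convergence of a dispersion relation. Those of \cite{Serantes} involve the time scales of the non-hydrodynamic modes. We prescribe neither, and large transport coefficients are paid for by slow relaxation.

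\section{One toy example}\label{sec:toy}

Both mechanisms can be seen for a single charge in one space dimension, with $T$ and $u$ frozen and unit susceptibility.

First take $\partial_t\nu+\partial_xJ=0$ with
\[
J_*=-(\Delta+B\,\partial_x^2)\,\partial_x\nu,\qquad \Delta>0,\quad B>0 .
\]
The dispersion relation is $\omega=-i(\Delta k^2-Bk^4)$. Short waves grow arbitrarily fast, so this equation is ill posed. Replace it by $J=w_0$ and
\begin{align*}
3\,\partial_tw_0+\partial_x\nu+\partial_xw_1&=-w_0/\Delta-a\,w_2,\\
3\,\partial_tw_1+\partial_xw_0+\partial_xw_2&=-w_1,\\
3\,\partial_tw_2+\partial_xw_1&=-m\,w_2 .
\end{align*}
The system is symmetric hyperbolic, with speeds at most $1/\sqrt3+1/3<1$. To leading order $w_1=-\partial_xw_0$ and $w_2=\partial_x^2w_0/m$. To keep the example short we also use the conservation law, which gives $\partial_tw_0=\Delta\,\partial_x^2w_0$ at leading order. Then $w_0=J_*$ through third order if
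\[
a=m\,(1-3\Delta-B/\Delta^2).
\]
The entropy current is
\[
S^t=-\tfrac12\nu^2-\tfrac32(w_0^2+w_1^2+w_2^2),\qquad S^x=-(\nu w_0+w_0w_1+w_1w_2),
\]
and its divergence is exactly
\[
w_0^2/\Delta+w_1^2+m\,w_2^2+a\,w_0w_2 .
\]
This is positive definite when $m(1-3\Delta-B/\Delta^2)^2<4/\Delta$. So a small enough $m$ accommodates any value of $B$.

Next take a partition function with $L_2=\frac12K(\partial_x\nu)^2$ and constant $K$. This is an analogue of the example in \cite{B1}. For $K>0$ the term destabilizes short waves. Section \ref{sec:Q} with $n=2$ gives $U=\frac12Kq_1^2$, $\Lambda_2=0$, $\Lambda_1=Kq_1$ and $\Lambda_0=-Kq_2$. Writing $q_k$ for the perturbations,
\[
\cW=\tfrac12\kappa_0q_0^2+\tfrac12\kappa_1e_1^2+\tfrac12\kappa_2(e_2^2+e_3^2)-\tfrac12Kq_1^2+Kq_1e_1-Kq_0q_2 .
\]
For long waves the $\kappa_0$ and $\kappa_1$ terms dominate the last three. For short waves the $\kappa_2$ term suppresses $q_1$ and $q_2$. The coefficient $K$ is reproduced exactly, while $\cW$ stays positive at all wavelengths.

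\section{Conclusion}\label{sec:concl}

We have shown that conditions (C1)--(C3) are enough for an exact local second law, together with causality, local well-posedness and linear stability. The equilibrium condition and the non-strict first order inequalities are the known necessary conditions for an entropy current \cite{Banerjee,Jensen,B1,HLR}. Away from the borderline cases, the stronger requirements therefore add no constraint on transport coefficients at any finite order, as long as the non-hydrodynamic scales are left free.

Expanding \eqref{S} and \eqref{divS} in derivatives gives back, under (C2), the order by order statement of \cite{B1}. The adiabatic solutions whose existence is assumed there are not needed.

The result has the following limits.
\begin{enumerate}
\item The inequalities in (C3) are strict. Conformal fluids, which have $\zeta=0$, are not covered.
\item The background is external and anomalies are excluded.
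\item The number of fields and the relaxation rates depend on $n$. We make no claim about $n\to\infty$.
\item We have not proved nonlinear stability, or that general solutions approach the derivative expansion at late times.
\end{enumerate}
It would be interesting to carry out the construction with Weyl invariance, and to couple it to dynamical gravity.

\appendix

\section{Expressions that vanish in equilibrium}\label{app:jets}

Here we prove lemma \ref{lem:jets}.

(i) From the definition of $X$,
\[
u\cdot\nabla\nu=u^\mu X_\mu,\qquad u\cdot\nabla\beta_\mu=2u^\lambda X_{\mu\lambda}+u_\mu u^\lambda u^\rho X_{\lambda\rho}-u^\lambda D_\mu\beta_\lambda .
\]
In $\nabla^k\phi$ split each derivative as $\nabla_\mu=D_\mu-u_\mu\,u\cdot\nabla$. Derivatives commute with each other and with functions of $\phi$, up to background tensors and products of factors of lower order. We may therefore move any $u\cdot\nabla$ next to $\phi$ and apply the identities above. Each application produces a term with $X$, or a term with one time derivative fewer. The process ends with $D^k\phi$, $\nabla^{k-1}X$, background tensors and products. The products are handled by induction on $k$.

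(ii) Fix a point and an orthonormal frame there whose time leg is $u$. The geodesics from the point that are orthogonal to $u$ form a slice with normal coordinates $x^i$. Transport these coordinates along $\beta$, so that $\beta=\partial_t$ and the slice is $t=0$. Choose the gauge in which $A_t=\nu$ everywhere and $x^iA_i=0$ on the slice. Then
\[
X=(\tfrac12\partial_tg_{\mu\lambda},\ \partial_tA_\mu).
\]
As for ordinary normal coordinates, the Taylor coefficients of $g$ and $A$ at the point are frame components of local expressions. Conversely, the components of a local expression $f$ are polynomials in the Taylor coefficients of positive order.

Consider the monomials of $f$ that contain no $t$ derivative. Their sum is the value of $f$ on the configuration $g(0,x^i)$, $A(0,x^i)$, with $\beta=\partial_t$ and $\nu=A_t$. This is an equilibrium, so the sum is zero. Every other monomial contains a partial derivative of $X$, possibly of order zero. Converting these to covariant derivatives gives $f=\sum_kc_k\cdot\nabla^kX$, where the components of $c_k$ are polynomials in frame components of local expressions. The only choice made was that of the spatial frame. Averaging over its $O(3)$ rotations leaves $f$ unchanged and makes each $c_k$ covariant. Hence $f\in\cI$.

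(iii) By (ii) and integration by parts, $L=C\cdot X$ up to a divergence. At fixed $\beta^\mu$ and $\nu-\beta\cdot A$ we have $\delta X=\Lie_\beta(\frac12\delta g,\delta A)$. Around an equilibrium, therefore,
\[
\delta\!\int\!\sqrt{-g}\,L=\int\!\sqrt{-g}\;C\cdot\delta X=-\int\!\sqrt{-g}\;(\Lie_\beta C)\cdot(\tfrac12\delta g,\delta A)=0 .
\]

\section{Derivation of some equations}

\subsection{The Noether identities}\label{app:noether}

The general variation of \eqref{Lag} is
\begin{align*}
\frac{\delta(\sqrt{-g}L)}{\sqrt{-g}}={}&\tfrac12T_L^{\mu\lambda}\delta g_{\mu\lambda}+J_L^\mu\delta A_\mu+\frac{\partial\tilde p}{\partial\beta^\mu}\delta\beta^\mu+\frac{\partial\tilde p}{\partial\nu}(\delta\nu-\beta^\mu\delta A_\mu)\\
&+E\cdot\delta Q+\nabla_\mu\vartheta^\mu ,
\end{align*}
where $\vartheta^\mu$ is local and linear in the variations. Combine a diffeomorphism $\xi$ with a gauge transformation, so that
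\[
\delta A_\mu=\partial_\mu\psi+\xi^\lambda F_{\lambda\mu}
\]
and every other field changes by $\Lie_\xi$. The left side is then $\nabla_\mu(\xi^\mu L)$.

For $\xi=\beta$ and $\psi=\nu$ we have $\delta g_{\mu\lambda}=2X_{\mu\lambda}$ and $\delta A_\mu=X_\mu$. Both terms containing $\tilde p$ vanish. This gives \eqref{N1}, with $N_L^\mu=\beta^\mu L-\vartheta^\mu$.

Next take $\xi$ and $\psi$ of compact support and integrate. After integration by parts, the coefficient of $\psi$ gives \eqref{N2}, and the coefficient of $\xi^\lambda$ gives \eqref{N3}.

\subsection{The bound on $\cW$}\label{app:W}

Here we prove lemma \ref{lem:W}. We write $q_k$ and $e_k$ for the linearized quantities at fixed $\phi$, so that $e_0=q_0$. The constants $C$ below do not depend on the $\kappa$'s, on $\mathbf k$, on the state, or on the number $\delta$ introduced later.

We first find the linear terms of the $\Lambda_k$ at $\cR=0$. The recursion \eqref{Ek} is linear, so we solve it separately for each part of $L_{\rm kin}+U$.
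\begin{itemize}
\item The contribution of $U_*$ does not depend on the $\kappa$'s.
\item The contribution of $U_{\rm kin}$ has degree at least three.
\item Each term in the variation of the $\kappa_2$ part of $L_{\rm kin}$ contains $\bar u\cdot\nabla q_k$ with $k\ge1$, or a derivative of it. Using \eqref{timeq}, we transcribe this contribution with degree at least two.
\item The $\kappa_1$ part of $L_{\rm kin}$ involves only $q_0$, so it contributes only to $\Lambda_0$. The contribution has order two. Its linear term is thus $\kappa_1$ times a fixed linear function of $q_2$.
\end{itemize}
Put
\[
\mathcal S=\kappa_0|q_0|^2+\kappa_1|e_1|^2+\kappa_2\sum_{k=2}^{n+1}|e_k|^2,\qquad \hat e=\sum_{k=2}^{n+1}|e_k|,\qquad \hat q=\sum_{k=1}^n|q_k| .
\]
The gradient of $\bar T^{-1}$ contributes a non-negative term to $\cW$, which we drop. This leaves
\begin{equation}\label{W1}
\cW\ge\tfrac12\mathcal S-C\,\hat q\,\big(\hat q+|q_0|+|e_1|+\hat e\big)-C\kappa_1|q_0||q_2| .
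\end{equation}

On a plane wave $|\bar Dq_k|=|\mathbf k||q_k|$. Fix $0<\delta\le1$. If $|\mathbf k|\le\delta$, iterate $|q_k|\le|e_k|+\delta|q_{k-1}|$ upwards from $k=1$. If $|\mathbf k|>\delta$, iterate $|q_k|\le(|e_{k+1}|+|q_{k+1}|)/\delta$ downwards from $q_{n+1}=0$. In both cases
\begin{equation}\label{interp}
|q_1|\le|e_1|+\delta|q_0|+\delta^{-n}\hat e,\qquad |q_k|\le\delta\big(|q_0|+|e_1|\big)+\delta^{-n}\hat e\quad(k\ge2).
\end{equation}
Substituting in \eqref{W1},
\begin{align*}
\cW\ge\tfrac12\mathcal S&-C\big(|e_1|^2+|e_1||q_0|\big)-C\delta(1+\kappa_1)\big(|q_0|^2+|e_1|^2\big)\\
&-C\delta^{-2n}(1+\kappa_1)\,\hat e\,\big(|q_0|+|e_1|+\hat e\big).
\end{align*}
Given $\kappa_0$, choose $\kappa_1$ so large that the first subtracted term is at most $\mathcal S/12$. Then choose $\delta$ so small that the same holds for the second. Finally choose $\kappa_2$ so large that it holds for the third. This gives $\cW\ge\mathcal S/4$.

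By \eqref{interp}, $\mathcal S$ controls every $|q_k|^2$. Since $|\mathbf k||q_k|\le|e_{k+1}|+|q_{k+1}|$, it also controls $|\mathbf k|^2|q_k|^2$. This proves the lemma.

\end{document}
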